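\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Sch{{\mathcal S}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\om{\omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[NLS with quadratic potentials: a short proof]{A short proof of
global existence and scattering for nonlinear Schr\"odinger equations
with quadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Carles gives global existence and scattering for the
nonlinear Schr\"odinger equation with a saddle-shaped quadratic
potential whose repulsive frequency is large enough. We prove it by a
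single contraction, global in time. The dispersive rate of the linear
flow has a small integral over the whole time axis, so Young's
inequality replaces the theory of admissible Strichartz pairs, and no
local theory or continuity argument is needed. We also examine the
extension to arbitrary quadratic potentials, which was stated without
proof. We prove it in dimensions up to $26$, show that it is false from
dimension $27$ on, and prove a corrected version.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with the Cauchy problem on $\R^n$,
\begin{equation}\label{eq:nls}
i\d_t u+\frac12\Delta u=V(x)u+\lambda|u|^{2\si}u\quad;\quad
u\big|_{t=0}=u_0\,,
\end{equation}
where $\lambda\in\R$, $\si>0$ and $(n-2)\si<2$. The potential is
quadratic, with at least one repulsive direction:
\begin{equation*}
V(x)=\sum_{j=1}^n\delta_j\frac{\om_j^2}{2}x_j^2\quad;\quad
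\om_j>0,\quad \delta_j\in\{-1,0,1\}\,.
\end{equation*}
Let $m\le n-1$ be the number of confining directions ($\delta_j=1$).
Set $\om_\pm=\max\{\om_j\,;\ \delta_j=\pm1\}$, with $\om_+=0$ if $m=0$,
and number the variables so that $\delta_1=-1$ and $\om_1=\om_-$. The
data belong to
\begin{equation*}
\Sigma=\Big\{f\ ;\ \|f\|_\Sigma:=\sum_{A\in\A}\|Af\|_{L^2}<\infty\Big\},
\qquad \A=\{\mathrm{Id},x_1,\dots,x_n,i\d_1,\dots,i\d_n\}\,.
\end{equation*}
Write $U(t)=e^{-it(-\frac12\Delta+V)}$ and $F(z)=|z|^{2\si}z$. A
solution on an interval $I\ni0$ is a function $u\in C(I;\Sigma)$ such
that
\begin{equation}\label{eq:duhamel}
u(t)=U(t)u_0-i\lambda\int_0^tU(t-s)F(u(s))\,ds\,.
\end{equation}
A global solution \emph{scatters} if $U(-t)u(t)$ has limits $u_\pm$ in
$\Sigma$ as $t\to\pm\infty$.

For nonnegative potentials and $\lambda\ge0$, the energy controls the
solution (see \cite{Caz}). A repulsive direction destroys this control.
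For the isotropic repulsive potential, Carles \cite{Ca03} found a
substitute in an evolution law of pseudo-conformal type. He then turned
in \cite{Ca05} to the saddle $V=\frac12(-\om_1^2x_1^2+\om_2^2x_2^2)$,
with $\si\ge2/n$, and considered the condition
\begin{equation}\label{eq:cond}
\om_-\ge\Lambda(1+\om_+)+\mu(1+\om_+)\ln(1+\om_+)\,.
\end{equation}
His main theorem \cite[Theorem~1.3]{Ca05} says that the solution is
global and scatters if \eqref{eq:cond} holds with
$\Lambda=\Lambda(n,\si,|\lambda|,\|u_0\|_\Sigma)$ and with $\mu$ equal to
\begin{equation*}
\kappa:=\frac{2\si^2}{2-(n-2)\si}\,.
\end{equation*}
The same assertion for every $V$ as above is stated, with the proof
omitted, as \cite[Theorem~1.4]{Ca05}. For $\lambda\ge0$, global existence
(but not scattering) was later obtained for all frequencies in
\cite{Ca11}.

The proof in \cite{Ca05} extends the Strichartz estimates to dispersive
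rates in weak $L^1$. It then bounds the local existence time from below,
and compares $u$ with a linear solution by a continuity argument. A
remark there, credited to the referee, suggests merging these last two
steps, still on the basis of the Strichartz estimates. We know of no
other proof. Ours reduces the problem to the size of two numbers
attached to the linear flow.

Let $X$ and $Y$ be Lebesgue spaces on $\R^n$, possibly with mixed norms,
with exponents in $]1,\infty[$, for which H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big\||v|^{2\si}w\big\|_{X'}\le\|v\|_Y^{2\si}\|w\|_X\,.
\end{equation}
For the main theorem we only need $X=Y=L^r$, and we set once and for all
\begin{equation*}
r=2\si+2\quad;\quad \theta=\frac12-\frac1r\,.
\end{equation*}
The assumption $(n-2)\si<2$ means exactly that $n\theta<1$.

\begin{prop}\label{prop:crit}
Let $I\ni0$ be an interval. Suppose that
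\begin{gather}
\|U(t)\|_{X'\to X}\le K(t)\ \text{ for a.e. }t\in\R,\qquad
k:=\int_\R K(t)\,dt<\infty\,,\label{eq:k}\\
\|U(t)\|_{\Sigma\to Y}\le M\ \text{ for all }t\in I\,.\label{eq:M}
\end{gather}
If $\|u_0\|_\Sigma\le R$ and
\begin{equation}\label{eq:small}
\eps:=(2\si+1)|\lambda|\,k\,(2MR)^{2\si}\le\frac14\,,
\end{equation}
then \eqref{eq:nls} has a unique solution $u\in C(I;\Sigma)$. It
satisfies $\|U(-t)u(t)\|_\Sigma\le2R$ on $I$, and it scatters if $I=\R$.
\end{prop}

Estimating $k$ and $M$ gives the main result.

\begin{theo}\label{theo:main}
Let $R>0$ and $\mu\ge(m-1/\kappa)_+$. There exists
$\Lambda=\Lambda(n,\si,|\lambda|,R)$ such that if \eqref{eq:cond} holds
and $\|u_0\|_\Sigma\le R$, then \eqref{eq:nls} has a unique solution
$u\in C(\R;\Sigma)$, and $u$ scatters. In particular, since
$\kappa+1/\kappa\ge2$, one may take $\mu=\kappa$ whenever $m\le2$.
\end{theo}

The case $m\le1$ contains Carles' theorem on the saddle, with the same
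constant $\kappa$. The mechanism is the following. The repulsive force
cuts off the dispersive rate at time $1/\om_-$, which makes $k$ small.
The confining force can make $M$ large by focusing the wave, but only
after a time of order $1/\om_+$, and the logarithm in \eqref{eq:cond}
ensures that the wave has spread enough in $x_1$ by then.

Theorem~\ref{theo:main} also contains \cite[Theorem~1.4]{Ca05} for
$n\le3$. In higher dimensions, the same proposition leads to the optimal
coefficient of the logarithm,
\begin{equation*}
\mu_*:=\frac2\pi\Big(m-\frac2\si\Big)_+\,.
\end{equation*}

\begin{theo}\label{theo:sharp}
$1.$ Let $n\ge4$. The conclusion of Theorem~\ref{theo:main} holds for
every $\mu>\mu_*$, with $\Lambda$ depending also on $\mu$. It holds for
$\mu=0$ if $m\si<2$.\\
$2.$ Let $n\ge2$, $m=n-1$, $m\si>2$, $\lambda<0$, $0<\mu<\mu_*$ and
$u_0\in\Sigma\setminus\{0\}$. Take
\begin{equation*}
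V(x)=\frac12\Big(-\om_-^2x_1^2+\om_+^2\sum_{j=2}^nx_j^2\Big)\quad;\quad
\om_-=\mu\,\om_+\ln\om_+\,.
\end{equation*}
If $\om_+$ is large enough, \eqref{eq:nls} has no solution in
$C([0,\frac{\pi}{2\om_+}];\Sigma)$.
\end{theo}

Thus \cite[Theorem~1.4]{Ca05} holds as stated when $\kappa>\mu_*$, which
is always the case for $n\le26$. It is false when $\kappa<\mu_*$ and
$\lambda<0$. For instance, $n=27$, $m=26$ and $\si=4/51$ give
$\kappa=16/51<1/\pi=\mu_*$.

The tools we use are not new. The operators \eqref{eq:heis} and their
role come from \cite{Ca03,Ca05}, following the Galilean operator of
\cite{GV}. The exponent $r$ is the one used in those papers, and the
benefit of exponential decay is already exploited in \cite{Ca05}.
Running the $TT^*$ argument with Young's inequality is classical (see
\cite{KT}, and \cite{AP} for hyperbolic space). Kawamoto and Yoneyama
\cite{KY} obtained $L^2$ estimates in time for purely repulsive quadratic
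potentials. Contracting in a norm without derivatives is Kato's device
\cite{Kato}. Our observation is that these $L^2$ estimates have a
\emph{small constant} here, so that a uniform bound on $\|u(t)\|_{L^r}$
is enough to close the argument. For Theorem~\ref{theo:sharp}, we borrow
mixed norms from \cite{TV,ACS}, and the virial method from
\cite{Glassey}, applied to part of the variables as in \cite{Martel}.

Section~\ref{sec:lin} contains three linear estimates.
Proposition~\ref{prop:crit} is proved in Section~\ref{sec:crit}, and
Theorem~\ref{theo:main} in Section~\ref{sec:main}. The remaining two
sections are not needed for the main theorem: we prove
Theorem~\ref{theo:sharp} in Section~\ref{sec:sharp}, and compare
$\kappa$ with $\mu_*$ in Section~\ref{sec:disc}. Constants $C,c>0$ never
depend on the frequencies.

\section{Linear estimates}
\label{sec:lin}

Let $(g_j,h_j)$ be equal to
\begin{equation*}
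\Big(\frac{\sinh\om_jt}{\om_j},\cosh\om_jt\Big),\qquad (t,1),\qquad
\Big(\frac{\sin\om_jt}{\om_j},\cos\om_jt\Big)
\end{equation*}
for $\delta_j=-1,0,1$ respectively. Note that $h_j^2-g_j\dot h_j=1$.
Mehler's formula (see \cite{Hor}) states that $U(t)$ is a tensor product
of unitary operators on $L^2(\R)$, and that when $g_j(t)\ne0$, the
$j$-th factor has kernel
\begin{equation*}
|2\pi g_j|^{-1/2}
\exp\Big(\frac{i}{2g_j}\big(h_j(x_j^2+y_j^2)-2x_jy_j\big)\Big),
\end{equation*}
up to a phase depending only on $t$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:disp}
\|U(t)\|_{L^{p'}\to L^p}\le\prod_{j=1}^n|g_j(t)|^{-(\frac12-\frac1p)},
\qquad 2\le p\le\infty\,.
\end{equation}
For $A\in\A$, set $A(t)=U(t)AU(-t)$. Differentiating the kernel gives
\begin{equation}\label{eq:heis}
\begin{aligned}
H_j(t)&:=U(t)\,x_j\,U(-t)=h_jx_j+ig_j\d_j\,,\\
J_j(t)&:=U(t)\,i\d_j\,U(-t)=\dot h_jx_j+ih_j\d_j\,.
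\end{aligned}
\end{equation}
In particular, $U$ is a strongly continuous group on $\Sigma$ and on
$\Sch(\R^n)$. The first two lemmas estimate $k$ and $M$.

\begin{lem}\label{lem:k}
Let $\beta_1,\dots,\beta_n>0$, with $\gamma:=\sum\beta_j<1$. If
$\om_-\ge\om_+$, then
\begin{equation*}
\int_\R\prod_{j=1}^n|g_j(t)|^{-\beta_j}dt\le C\om_-^{\gamma-1}\,.
\end{equation*}
\end{lem}

\begin{proof}
Let $\rho_j(t)$ be the distance from $t$ to the zeros of $g_j$. Then
$|g_j|\ge\frac12\rho_j$ for all $j$, and
$|g_1|\ge|t|\cosh(\om_-t/2)\ge\frac12\rho_1e^{\om_-|t|/2}$. Hence
\begin{equation*}
\prod_j|g_j|^{-\beta_j}\le2e^{-\beta_1\om_-|t|/2}\sum_j\rho_j^{-\gamma}\,.
\end{equation*}
Distinct zeros of $g_j$ are at least $\pi/\om_-$ apart, so the integral
of $\rho_j^{-\gamma}$ over any interval of length $1/\om_-$ is at most
$C\om_-^{\gamma-1}$. Cut $\R$ into such intervals and sum a geometric
series.
\end{proof}

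\begin{lem}\label{lem:M}
Suppose that $H^1(\R^n)\subset Y$ continuously, and that $Y$ has
exponent $q_j\ge2$ in the variable $x_j$. Set
$d_j=\frac12-\frac1{q_j}$ and $w_j=|g_j|+|h_j|$. Then
\begin{equation}\label{eq:width}
\|U(t)\|_{\Sigma\to Y}\le C\prod_{j=1}^nw_j(t)^{-d_j}\,.
\end{equation}
Consequently, if $0<\tau<\pi/2$, $\nu=1+\om_+$ and
$D=\sum_{\delta_j=1}d_j$, then
\begin{equation}\label{eq:Mbound}
\sup_{t\in\R}\|U(t)\|_{\Sigma\to Y}\le
C_\tau\big(1+\nu^De^{-\tau d_1\om_-/\nu}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $f\in\Sigma$ and $v=U(t)f$. For real $a$ and $b$, we have
$\IM\big(\bar v\,(ax_j+ib\d_j)v\big)=b|v|\,\d_j|v|$. So \eqref{eq:heis}
gives
\begin{equation*}
w_j\big\|\d_j|v|\big\|_{L^2}\le\|H_jv\|_{L^2}+\|J_jv\|_{L^2}
=\|x_jf\|_{L^2}+\|\d_jf\|_{L^2}\,.
\end{equation*}
The function $\phi(x)=(w_1\cdots w_n)^{1/2}|v(w_1x_1,\dots,w_nx_n)|$
therefore satisfies $\|\phi\|_{H^1}\le\|f\|_\Sigma$. Since
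$\|\phi\|_Y=\|v\|_Y\prod w_j^{d_j}$, this proves \eqref{eq:width}.

If $\delta_j\le0$, then $w_j\ge1$, and moreover
$w_1\ge\frac12e^{\om_-|t|}$. If $\delta_j=1$, then $w_j\ge\cos\tau$ for
$|t|\le\tau/\nu$, and $w_j\ge1/\nu$ for all $t$. The ranges
$|t|\le\tau/\nu$ and $|t|>\tau/\nu$ give the two terms in
\eqref{eq:Mbound}.
\end{proof}

\begin{lem}\label{lem:young}
Under \eqref{eq:k}, for $G\in L^2(\R;X')$ and $f\in L^2(\R^n)$,
\begin{gather*}
\Big\|\int_0^tU(t-s)G(s)\,ds\Big\|_{L^2(\R;X)}\le k\|G\|_{L^2(\R;X')}\,,\\
\Big\|\int_\R U(-s)G(s)\,ds\Big\|_{L^2}\le\sqrt k\,\|G\|_{L^2(\R;X')}
\quad;\quad
\|U(t)f\|_{L^2(\R;X)}\le\sqrt k\,\|f\|_{L^2}\,.
\end{gather*}
\end{lem}

\begin{proof}
The $X$-norm of the first integral is at most $K*\|G\|_{X'}$, so the
first bound is Young's inequality. By density, it suffices to prove the
second for step functions $G$ with values in $\Sch$. The square of its
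left side is then
\begin{equation*}
\iint\langle U(t-s)G(s),G(t)\rangle\,ds\,dt\le
\int\big(K*\|G\|_{X'}\big)(t)\,\|G(t)\|_{X'}\,dt\le k\|G\|_{L^2(\R;X')}^2\,.
\end{equation*}
The third bound is dual to the second.
\end{proof}

\section{Proof of Proposition~\ref{prop:crit}}
\label{sec:crit}

We need two pointwise bounds, for $v,w\in H^1$ and $A\in\A$:
\begin{align}
|F(v)-F(w)|&\le(2\si+1)\big(|v|^{2\si}+|w|^{2\si}\big)|v-w|\,,
\label{eq:lip}\\
|A(t)F(v)|&\le(2\si+1)|v|^{2\si}|A(t)v|\,.\label{eq:chain}
\end{align}
The first is the mean value inequality. The second is trivial for
$A=\mathrm{Id}$. Otherwise $A(t)=ax_j+ib\d_j$ with $a,b$ real, and the
chain rule gives
\begin{equation*}
A(t)F(v)=(\si+1)|v|^{2\si}A(t)v-\si|v|^{2\si-2}v^2\,\overline{A(t)v}\,.
\end{equation*}
This holds on almost every line parallel to the $x_j$ axis. It therefore
holds in the sense of distributions whenever the right side is locally
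integrable, in particular when $v\in Y$ and $A(t)v\in X$.

We take the source term of the equation as the unknown. For
$G\in L^2(I;X')$, set
\begin{equation*}
u_G(t)=U(t)\Big(u_0-i\int_0^tU(-s)G(s)\,ds\Big)\quad;\quad
N_I(G)=\sum_{A\in\A}\|A(t)G\|_{L^2(I;X')}\,.
\end{equation*}
The set $\B=\{G\,;\ \sqrt k\,N_I(G)\le R\}$ is closed in $L^2(I;X')$,
because bounded sequences in this space have weakly convergent
subsequences. We show that $G\mapsto\lambda F(u_G)$ is a contraction of
$\B$ for the norm of $L^2(I;X')$.

Let $G\in\B$. By the definition of $A(t)$,
\begin{equation*}
A(t)u_G(t)=U(t)\Big(Au_0-i\int_0^tU(-s)A(s)G(s)\,ds\Big)\,.
\end{equation*}
Lemma~\ref{lem:young} thus yields, for $t'<t$ in $I$,
\begin{gather}
\|U(-t)u_G(t)-U(-t')u_G(t')\|_\Sigma\le\sqrt k\,N_{[t',t]}(G)\,,
\label{eq:cauchy}\\
\sum_{A\in\A}\|A(t)u_G\|_{L^2(I;X)}\le\sqrt k\,R+kN_I(G)\le2\sqrt k\,R\,.
\label{eq:L2X}
\end{gather}
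By \eqref{eq:cauchy}, $u_G\in C(I;\Sigma)$ and
$\|U(-t)u_G(t)\|_\Sigma\le2R$. Hence $\|u_G(t)\|_Y\le2MR$ by
\eqref{eq:M}. Now \eqref{eq:chain}, \eqref{eq:holder} and \eqref{eq:L2X}
give
\begin{equation*}
\sqrt k\,N_I\big(\lambda F(u_G)\big)\le
\sqrt k\cdot\frac\eps k\cdot2\sqrt k\,R=2\eps R\le R\,,
\end{equation*}
so $\B$ is mapped into itself. For $G_1,G_2\in\B$, \eqref{eq:lip},
\eqref{eq:holder} and Lemma~\ref{lem:young} give
\begin{align*}
\|\lambda F(u_{G_1})-\lambda F(u_{G_2})\|_{L^2(I;X')}
&\le\frac{2\eps}k\|u_{G_1}-u_{G_2}\|_{L^2(I;X)}\\
&\le2\eps\|G_1-G_2\|_{L^2(I;X')}\,.
\end{align*}
Since $2\eps\le\frac12$, there is a fixed point $G$, and $u=u_G$ solves
\eqref{eq:duhamel}. If $I=\R$, the right side of \eqref{eq:cauchy} tends
to zero as $t,t'\to\pm\infty$, so $u$ scatters.

Finally, let $u,\tilde u\in C(I;\Sigma)\subset C(I;L^r)$ be two
solutions. For small $T$, \eqref{eq:disp} and \eqref{eq:lip} bound
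$\sup_{|t|\le T}\|u-\tilde u\|_{L^r}$ by $O(T^{1-n\theta})$ times itself.
So $u=\tilde u$ near $t=0$. The same holds near any time at which they
agree, hence on all of $I$. \qed

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:main}

Take $X=Y=L^r$, $I=\R$, $\nu=1+\om_+$ and $\Lambda\ge1$. Then
\eqref{eq:cond} gives $\om_-\ge\Lambda\nu\ge\om_+$ and
$e^{-\om_-/\nu}\le\nu^{-\mu}$. By \eqref{eq:disp} and Lemma~\ref{lem:k}
with $\beta_j=\theta$, and by Lemma~\ref{lem:M} with $d_j=\theta$ and
$\tau=1$, we may take
\begin{equation*}
k\le C\om_-^{n\theta-1}\quad;\quad
M\le C\big(1+\nu^{(m-\mu)\theta}\big)\le C\nu^{\theta/\kappa}\,.
\end{equation*}
Since $2\si\theta/\kappa=1-n\theta$, we obtain
\begin{equation*}
kM^{2\si}\le C\Big(\frac{\nu}{\om_-}\Big)^{1-n\theta}
\le C\Lambda^{-(1-n\theta)}\,,
\end{equation*}
with $C=C(n,\si)$. Thus \eqref{eq:small} holds as soon as
$\Lambda\ge\Lambda(n,\si,|\lambda|,R)$, and
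Proposition~\ref{prop:crit} applies. \qed

\section{Proof of Theorem~\ref{theo:sharp}}
\label{sec:sharp}

\subsection{Global existence}
Only the choice of $X$ and $Y$ changes. We have $\si<1$ because $n\ge4$,
and we may assume $m\ge1$. Let $y\in\R^m$ denote the confining variables
and $z\in\R^{n-m}$ the others. Set $s_c=\frac n2-\frac1\si<1$, and
consider numbers $d_\pm$ such that
\begin{equation}\label{eq:d}
0\le d_+\le d_-<\frac12\quad;\quad s_c<md_++(n-m)d_-<1\,.
\end{equation}
Define $X=L^{p_+}_yL^{p_-}_z$ and $Y=L^{q_+}_yL^{q_-}_z$ by
\begin{equation*}
\frac1{q_\pm}=\frac12-d_\pm\quad;\quad
\beta_\pm=\frac{\si}{q_\pm}\quad;\quad
\frac1{p_\pm}=\frac12-\beta_\pm\,.
\end{equation*}
Then \eqref{eq:holder} holds, $2<p_-\le p_+<\infty$, and
$\gamma:=m\beta_++(n-m)\beta_-<1$.

Write $U=U_zU_y$, and let $K_y$, $K_z$ be the bounds \eqref{eq:disp} for
the two factors, with exponents $p_+$, $p_-$. Minkowski's inequality,
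used twice, gives
\begin{align*}
\|Uf\|_X&\le K_z\|U_yf\|_{L^{p_+}_yL^{p_-'}_z}
\le K_z\|U_yf\|_{L^{p_-'}_zL^{p_+}_y}\\
&\le K_zK_y\|f\|_{L^{p_-'}_zL^{p_+'}_y}\le K_zK_y\|f\|_{X'}\,.
\end{align*}
Similarly, Sobolev's inequality in $z$, Minkowski's inequality, and
Sobolev's inequality in $y$ give
\begin{equation*}
\|f\|_Y\le C\big\|(1-\Delta_y)^{md_+/2}(1-\Delta_z)^{(n-m)d_-/2}f\big\|_{L^2}
\le C\|f\|_{H^1}\,.
\end{equation*}
Under \eqref{eq:cond} with $\Lambda\ge1$, Lemmas~\ref{lem:k} and
\ref{lem:M} therefore yield
\begin{equation*}
k\le C\Lambda^{\gamma-1}\quad;\quad
M\le C_\tau\big(1+\nu^{md_+-\tau d_-\mu}\big)\,.
\end{equation*}
So \eqref{eq:small} holds for large $\Lambda$, provided that
$\tau d_-\mu\ge md_+$.

If $m\si<2$, then $s_c<(n-m)/2$. We can satisfy \eqref{eq:d} with
$d_+=0$, and every $\mu\ge0$ is allowed. If $m\si\ge2$, then $m=n-1$ and
$s_c\ge\frac12$. For small $\eta>0$, take
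\begin{equation*}
d_-=\frac12-\eta\quad;\quad md_+=s_c-\frac12+2\eta\quad;\quad
\tau=\frac\pi2-\eta\,.
\end{equation*}
Then \eqref{eq:d} holds, and
$md_+/(\tau d_-)\to\frac2\pi(2s_c-1)=\mu_*$ as $\eta\to0$. This proves
the first part.

\subsection{Blow-up}
Suppose that $u\in C([0,\frac\pi{2\om_+}];\Sigma)$ is a solution, with
$\om_+$ large. Set $Q_j=\|x_ju\|_{L^2}^2$ and
$W=\frac{|\lambda|}{\si+1}\|u\|_{L^r}^r$. We use the following standard
facts (see \cite{Caz} and \cite[Section~2]{Ca11}). The mass and the
energy $E=\frac12\|\nabla u\|_{L^2}^2+\int V|u|^2-W$ are conserved, and
\begin{equation*}
\dot Q_j=2\IM\int x_j\bar u\,\d_ju\quad;\quad
\ddot Q_j=2\|\d_ju\|_{L^2}^2-2\delta_j\om_j^2Q_j-2\si W\,.
\end{equation*}
For $t<\frac{\pi}{2\om_+}$, let $a_j=\dot h_j/h_j$, so that
$\dot a_j=-a_j^2-\delta_j\om_j^2$. Define
\begin{gather*}
P_j=h_j^{-2}\|J_ju\|_{L^2}^2=\|\d_ju\|_{L^2}^2-a_j\dot Q_j+a_j^2Q_j
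\quad;\quad Z_j=h_j^{-2}Q_j\,,\\
\E=\frac12\sum_jP_j-W
=E+\frac12\sum_j\big((a_j^2-\delta_j\om_j^2)Q_j-a_j\dot Q_j\big)\,.
\end{gather*}
We have
$h_j^2\dot Z_j=\dot Q_j-2a_jQ_j=2\IM\int x_j\bar u\,(\d_j-ia_jx_j)u$.
The Cauchy--Schwarz inequality and differentiation in time give
\begin{equation}\label{eq:laws}
\begin{gathered}
|h_j^2\dot Z_j|\le2\sqrt{Q_jP_j}\quad;\quad
\frac d{dt}\big(h_j^2\dot Z_j\big)=2(P_j-\si W)\,,\\
\dot\E=-\sum_ja_j(P_j-\si W)\,.
\end{gathered}
\end{equation}
For $j\ge2$, $h_j$ and $a_j$ are equal to $h=\cos\om_+t$ and
$a=-\om_+\tan\om_+t$, while $0\le a_1\le\om_-$. Define
$t_1\in\,]0,\frac\pi{2\om_+}[$ by $(m\si-2)|a(t_1)|=\si\om_-$. For
$t\ge t_1$,
\begin{equation}\label{eq:mono}
\frac d{dt}(h^2\E)=h^2\Big((a-a_1)P_1+\big(\si a_1+(m\si-2)a\big)W\Big)\le0\,.
\end{equation}
We also use the time variable $s=\om_+^{-1}\tan\om_+t$ of the lens
transform. Derivatives in $s$ are denoted by primes, and
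$\frac d{ds}=h^2\frac d{dt}$.

Since $\tan\om_+t_1=O(\ln\om_+)$, the time $t_1$ corresponds to some
$s_1\le1$. On $I=[0,t_1]$ and with $X=Y=L^r$, \eqref{eq:width} gives
$M\le C(\ln\om_+)^{m\theta}$, while $k\le C\om_-^{n\theta-1}$. So
Proposition~\ref{prop:crit} applies on $I$, and $\|J_ju\|_{L^2}$,
$\|H_ju\|_{L^2}$ are at most $2\|u_0\|_\Sigma$ at time $t_1$. At that
time $|g_j|\le h_j$, and $x_j=h_jH_j-g_jJ_j$. With $Z=\sum_{j\ge2}Z_j$,
we infer from \eqref{eq:laws} that
\begin{equation*}
h^2\E\le C\quad;\quad Z_1+Z+|Z'|\le C\qquad\text{at }s=s_1\,.
\end{equation*}
For $s\ge s_1$, \eqref{eq:laws} and \eqref{eq:mono} give
\begin{equation*}
Z''+2h^2\big(P_1+(m\si-2)W\big)=4h^2\E\le C\,.
\end{equation*}
Integrate twice, up to any $s\le3$. Since $Z\ge0$, we obtain
\begin{equation}\label{eq:apriori}
\sup_{s_1\le s\le2}Z+\int_{s_1}^2h^2(P_1+W)\,ds\le C\,.
\end{equation}
By \eqref{eq:laws} and $h\le1\le h_1$, we have $|Z_1'|\le Z_1+h^2P_1$.
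Gronwall's lemma then shows that $Z_1\le C$ on $[s_1,2]$ as well.

On this interval, Chebyshev's inequality thus places half of the mass of
$u$ in the ellipsoid $\sum(x_j/h_j)^2\le C$, whose volume is $Ch_1h^m$.
H\"older's inequality gives $W\ge c\,(h_1h^m)^{-\si}$. For $1\le s\le2$,
we have $h\le1/\om_+$ and
$h_1\le e^{\pi\om_-/(2\om_+)}=\om_+^{\pi\mu/2}$. Therefore
\begin{equation*}
\int_1^2h^2W\,ds\ge c\,\om_+^{m\si-2-\pi\si\mu/2}
=c\,\om_+^{\pi\si(\mu_*-\mu)/2}\,.
\end{equation*}
This contradicts \eqref{eq:apriori} for large $\om_+$. \qed

\section{Discussion}
\label{sec:disc}

We return to the general statement \cite[Theorem~1.4]{Ca05}, in which
$\mu=\kappa$. For $n\le3$, it follows from Theorem~\ref{theo:main}. For
$n\ge4$, it follows from Theorem~\ref{theo:sharp} whenever
$\kappa>\mu_*$. This is so if $m\si\le2$, and in particular if
$m\le n-2$. In the remaining case, $m=n-1$ and $\xi:=m-2/\si$ belongs to
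$]0,1[$, and
\begin{equation*}
\frac{\mu_*}{\kappa}=\frac{\xi(1-\xi)(m-\xi)}{2\pi}<\frac m{8\pi}\,.
\end{equation*}
As $8\pi>25$, the statement is proved in all dimensions $n\le26$.

For $n\ge27$ and $\si=4/(2n-3)$, we have $\xi=\frac12$, and the ratio
equals $(2n-3)/(16\pi)>1$. Choose $\kappa<\mu<\mu_*$ in the second part
of Theorem~\ref{theo:sharp}. For any fixed $\Lambda$, the frequencies
there satisfy the hypothesis of \cite[Theorem~1.4]{Ca05} once $\om_+$ is
large, yet the solution is not global. So that statement fails, and in
general its coefficient must be replaced, for instance by those of
Theorems~\ref{theo:main} and \ref{theo:sharp}. We do not decide the
borderline case $\kappa=\mu_*$, nor whether scattering persists with
$\mu=\kappa<\mu_*$ when $\lambda>0$.

For the saddle, it is asked in \cite{Ca05} whether \eqref{eq:cond} is
sharp. Theorem~\ref{theo:sharp} shows that the logarithm can be removed
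when $n\ge4$, and that it cannot when $n=2$, $\si>2$ and $\lambda<0$.

\end{document}
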